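\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\fr}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\tv}{\pitchfork}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Sl}{\mathrm{Sl}}
\begin{document}

\title{Subgroups that force a semigroup to be the whole semi-simple Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a subgroup $L$ of a semi-simple Lie group $G$ forcing if $G$ is the only semigroup with nonempty interior containing $L$. For connected $L$ this means that every set $\Gamma\supset L$ which generates a Zariski dense group generates $G$ as a semigroup. We give a necessary and sufficient condition for a subgroup to be forcing, and we determine all the forcing root subgroups $G(\alpha)$ of all the real simple Lie groups. For split groups, the list of Santos and San Martin must be enlarged by exactly $D_4$, $D_5$, $E_6$ and the long roots of $B_3$, $B_4$, $F_4$, $G_2$. We also determine the forcing connected complex subgroups of complex groups, and the forcing representations of $\fr{sl}(2,\R)$.
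\end{abstract}

\section{Introduction}

In this paper we find the exact range of validity of the generation theorems of Santos-San Martin \cite{SS}. Let $G$ be a connected semi-simple Lie group with finite center and without compact factors. We say that a subgroup $L\subset G$ is \emph{forcing} if no proper semigroup with nonempty interior contains it. When $L$ is connected and forcing, a subset $\Gamma\supset L$ generates $G$ as a semigroup as soon as the group generated by $\Gamma$ is Zariski dense. When $L$ is not forcing this fails (Proposition \ref{gen}).

The question goes back to the controllability theorems of Jurdjevic-Kupka \cite{JK} and El Assoudi-Gauthier-Kupka \cite{EGK}, in which the rank one subgroup $G(\alpha)$ attached to a root $\alpha$ plays a central role. Santos-San Martin \cite{SS0} proved that $G(\alpha)$ is forcing in every complex simple group. In \cite{SS} they obtained the same conclusion for $\fr{sl}(n,\R)$ and for the long roots of $\fr{sp}(l,\R)$, and stated it for the short roots of the split $G_2$. They also treated the complex semi-simple subgroups that contain a regular real element. Their method is to exhibit orbits that are not null homotopic in the flag manifolds. The case of $\fr{sl}(n,\HH)$ is due to Rodrigues-San Martin-Santana \cite{RSS}. For split groups, El Assoudi-Baikari \cite{E} used the Lie saturate to give conditions for an infinitesimally generated semigroup containing $G(\alpha)$ to be $G$.

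Our starting point is a condition that is necessary as well as sufficient (Theorem \ref{crit}). Its first form rephrases the theory of flag type and of compression semigroups \cite{ST,Smax}. It connects the problem with groups preserving proper domains of flag manifolds, studied by Benoist \cite{B}, Zimmer \cite{Z} and Galiay \cite{Ga}. Its second form is a lower bound for one matrix coefficient; related bounds for cocycles are in Da Silva-San Martin-Uzita \cite{DSU}. We apply the condition in three situations.

The first and main one is that of the subgroups $G(\alpha)$. Theorem \ref{main} decides whether $G(\alpha)$ is forcing for every root of every real simple Lie algebra. For split algebras the forcing cases are
\[
\text{all roots of } A_l,\ D_4,\ D_5,\ E_6,\ G_2,\qquad
\text{the long roots of } B_2,\ B_3,\ B_4,\ C_l,\ F_4 .
\]
In each of the seven new split cases the circle considered in \cite{SS} is null homotopic in some minimal flag manifold, so the topological condition used there is not necessary. We argue instead with quadratic forms and with the parity of intersection numbers. The latter also repairs the proof for the short roots of $G_2$ (see the remark in Section \ref{splitexc}). Among the non-split algebras there are new infinite families, in $\fr{su}(2,q)$, $\fr{sp}(2,q)$ and $\fr{so}^*(4l+2)$, and several isolated cases.

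Next we take an arbitrary representation of $\fr{sl}(2,\R)$ on $\R^n$. It yields a forcing subgroup of $\Sl(n,\R)$ only if that subgroup is conjugate to $G(\alpha)$ (Theorem \ref{reps}).

Finally we take $G$ complex. A connected complex subgroup is forcing if and only if its Lie algebra lies in no proper ideal (Theorem \ref{complex}). Thus in the two complex theorems of \cite{SS} neither semi-simplicity nor the regular element is needed. For real subgroups other than those above we have the criterion of Theorem \ref{crit}, but no explicit list.

\section{Notation and background}

We use the following notation for $G$ and its Lie algebra $\g$. For the structure theory, and for the roots and multiplicities of the real simple Lie algebras, see \cite{He,Kn}.

\begin{itemize}
\item $\g=\fr k\oplus\fr s$ is a Cartan decomposition and $K=\langle\exp\fr k\rangle$. We fix a maximal abelian $\fr a\subset\fr s$ and a Weyl chamber $\fr a^+$, with simple roots $\Sigma=\{\alpha_1,\dots,\alpha_l\}$ numbered as in Bourbaki. In types $B$, $C$, $D$ and $BC$ the roots are among $\pm\lambda_i$, $\pm2\lambda_i$, $\pm\lambda_i\pm\lambda_j$.

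\item $\g(\alpha)$ is the rank one simple subalgebra generated by $\g_{\pm\alpha}$, and $G(\alpha)$ is its connected group. If $H_\alpha^\vee$ is the coroot and $K(\alpha)=K\cap G(\alpha)$, then $G(\alpha)=K(\alpha)\exp(\R_{\geq0}H^\vee_\alpha)K(\alpha)$.

\item $r_1,\dots,r_l$ are the simple reflections of the Weyl group $\W$, and $\W_j$ is generated by the $r_i$ with $i\ne j$.

\item For a proper subset $\Theta\subset\Sigma$, $P_\Theta$ is the standard parabolic subgroup and $P_\Theta^-$ is its opposite. We put $P=P_\emptyset$ and $N^-=\exp\sum_{\gamma<0}\g_\gamma$. The flag manifolds $\F_\Theta=G/P_\Theta$ and $\F^*_\Theta=G/P^-_\Theta$ have origins $b_\Theta$ and $b^*_\Theta$. For the minimal ones, $\Theta=\Sigma\setminus\{\alpha_j\}$, we write $P_j$, $\F_j$, $b_j$, and so on.

\item Points $x\in\F_\Theta$ and $y\in\F_\Theta^*$ are transversal, $x\tv y$, if $(x,y)\in G\cdot(b_\Theta,b_\Theta^*)$. The points transversal to $b^*_\Theta$ form the open cell $N^-b_\Theta$. In terms of the Bruhat decomposition,
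\begin{equation}\label{bruhat}
\text{if } g\in N^-wP, \text{ then }\quad gb_j\tv b_j^*\iff w\in\W_j .
\end{equation}
\end{itemize}

\begin{lemma}\label{line}
Let $\ell_j=G(\alpha_j)b_j$. For any $g\in G$ and $y\in\F_j^*$, some point of $g\ell_j$ is not transversal to $y$.
\end{lemma}

\begin{proof}
We may take $y=b_j^*$. Write $g=nwp\in N^-wP$. The set $\ell_j=P_{\{\alpha_j\}}b_j$ is $P$-invariant, so $g\ell_j$ contains $nwb_j$ and $nwr_jb_j$. One of $w$ and $wr_j$ is outside $\W_j$.
\end{proof}

A \emph{linear model} of $\F_\Theta$ is a real or complex representation $(\rho,E)$ of $G$, with equivariant maps $\F_\Theta\ni x\mapsto[v_x]\in\PP(E)$ and $\F_\Theta^*\ni y\mapsto[\varphi_y]\in\PP(E^*)$, such that the $v_x$ span $E$ and
\[
x\tv y\iff\varphi_y(v_x)\neq0 .
\]
We use a $K$-invariant inner product for which $\fr s$ acts by self-adjoint operators, and take $\|v_x\|=\|\varphi_y\|=1$. A model always exists. If $\fr n_\Theta$ is the nilradical of $\fr p_\Theta$ and $d=\dim\fr n_\Theta$, take the submodule of $\wedge^d\g$ generated by $v_{b_\Theta}\in\wedge^d\fr n_\Theta$, and let $\varphi_{b_\Theta^*}$ be the exterior product with a volume element of $\fr p_\Theta^-$. If $G$ is a simply connected complex group or its split real form, the representation with fundamental highest weight $\omega_j$ is a model of $\F_j$.

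The only result on semigroups that we need is the following one, from \cite{Sinv,ST}; see also \cite[Section 2]{SS}.

\begin{theorem}\label{flagtype}
Let $S\ne G$ be a semigroup with nonempty interior. Then $\operatorname{int}S$ contains an element $ae^Ha^{-1}$ with $a\in G$ and $H\in\fr a^+$. Moreover, there are $\Theta\neq\Sigma$ and an $S$-invariant set $C_\Theta\subset\F_\Theta$ with nonempty interior such that $C_\Theta\subset aN^-b_\Theta$ for every such element.
\end{theorem}

\section{Forcing subgroups: Set up}

We say that a subgroup $L$ is \emph{confined in} $\F_\Theta$ if there are nonempty open sets $U\subset\F_\Theta$ and $U^*\subset\F^*_\Theta$ such that $hx\tv y$ for all $h\in L$, $x\in U$, $y\in U^*$. In this case we put $C=\cl(LU)$ and $C^*=\cl(LU^*)$. These compact $L$-invariant sets satisfy
\begin{equation}\label{closure}
x\tv y\quad\text{for all }(x,y)\in(C\times U^*)\cup(U\times C^*).
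\end{equation}
Indeed, if $(x,y)\in C\times U^*$, there is $g$ close to $1$ with $gx\in LU$ and $gy\in U^*$, so that $gx\tv gy$. The other case is symmetric.

\begin{theorem}\label{crit}
Let $L$ be any subgroup of $G$.
\begin{enumerate}
\item $L$ is forcing if and only if it is confined in no $\F_\Theta$. It suffices to consider the minimal flag manifolds.
\item Given a linear model of $\F_\Theta$, $L$ is confined in $\F_\Theta$ if and only if there are $x$, $y$ and $c>0$ with
\begin{equation}\label{ineq}
|\varphi_y(\rho(h)v_x)|\geq c\,\|\rho(h)\|\qquad\text{for all }h\in L.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $L\subset S$ with $S$ and $H$ as in Theorem \ref{flagtype}. Then $L$ is confined by $U=\operatorname{int}C_\Theta$ and $U^*=\{ab_\Theta^*:ae^Ha^{-1}\in\operatorname{int}S\}$. Projecting these sets, we see that $L$ is confined in $\F_j$ for $\alpha_j\notin\Theta$.

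Conversely, let $L$ be confined in $\F_\Theta$ and pick $(ab_\Theta,ab_\Theta^*)\in U\times U^*$. By (\ref{closure}), $C$ is a compact subset of $aN^-b_\Theta$. So for $H\in\fr a^+$ and large $t$, the element $ae^{tH}a^{-1}$ and all nearby elements map $C$ into $U\subset C$. The semigroup $\{g:gC\subset C\}$ therefore has interior points. It contains $L$, and it is proper because $C\neq\F_\Theta$.

(2) If (\ref{ineq}) holds, it holds with $c/2$ for all nearby pairs, and $L$ is confined. Conversely, fix $(x,y)\in U\times U^*$. By (\ref{closure}) there is $\delta>0$ with $|\varphi_y(v_{x'})|\geq\delta$ for $x'\in C$ and $|\varphi_{y'}(v_x)|\geq\delta$ for $y'\in C^*$. Hence, for $h\in L$ and $x'\in U$,
\[
|\varphi_y(\rho(h)v_x)|\geq\delta\|\varphi_y\circ\rho(h)\|\geq\delta|\varphi_y(\rho(h)v_{x'})|\geq\delta^2\|\rho(h)v_{x'}\| .
\]
By analyticity the vectors $v_{x'}$, $x'\in U$, include a basis of $E$. This gives (\ref{ineq}).
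\end{proof}

In particular, being forcing depends only on $\Ad(L)$. So we may replace $G$ by any locally isomorphic group with finite center.

The link with generators is the next statement. It is obtained in \cite{SS} from a result of Abels \cite{A}; we include a direct proof.

\begin{proposition}\label{gen}
A connected Lie subgroup $L$ is forcing if and only if every $\Gamma\supset L$ such that $\Ad(\Gamma)$ generates a Zariski dense subgroup of $\Ad(G)$ generates $G$ as a semigroup. The Lie algebra $\fr l$ of such an $L$ lies in no proper ideal.
\end{proposition}

\begin{proof}
A semigroup with interior points is Zariski dense, which gives one implication. Let $L$ be forcing. If $\fr l$ were in a proper ideal, $L$ would act trivially on some $\F_j$ and be confined in it. Now let $S$ be the semigroup generated by $\Gamma$. The subspace $\sum_{s\in S}\Ad(s)\fr l$ is an ideal by Zariski density, so it is $\g$. Hence we can choose successively $s_1,\dots,s_n\in S$ with $\sum_i\Ad(s_1\cdots s_i)\fr l=\g$. The map $L^n\to G$, $(h_i)\mapsto s_1h_1\cdots s_nh_n$, takes values in $S$ and is a submersion at the identity. Thus $\operatorname{int}S\ne\emptyset$ and $S=G$.
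\end{proof}

\section{Real simple algebras and subgroups $G(\alpha)$}

In this section $\g$ is simple and $L=G(\alpha)$. Signatures are written with $p\leq q$.

\begin{theorem}\label{main}
The subgroup $G(\alpha)$ is forcing if and only if $(\g,\alpha)$ appears in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
$\g$ & $\alpha$\\ \hline
complex & any root\\
$\fr{sl}(n,\R)$, $\fr{sl}(n,\HH)$, $\fr{so}(1,q)$, $\fr e_{6(-26)}$ & any root\\
$\fr e_{6(6)}$, $\fr g_{2(2)}$, $\fr f_{4(-20)}$ & any root\\
$\fr{sp}(l,\R)$, $\fr f_{4(4)}$ & long\\
$\fr{so}(p,q)$ with $2\leq p\leq q\leq5$ & $\pm\lambda_i\pm\lambda_j$\\
$\fr{sp}(p,q)$ with $2\leq p\leq q\leq4$ & $\pm\lambda_i\pm\lambda_j$\\
$\fr{su}(p,q)$, $\fr{sp}(p,q)$ with $q\leq2$ & $\pm2\lambda_i$\\
$\fr{su}(p,q)$, $\fr{sp}(p,q)$ with $p\leq2$, $p<q$ & $\pm\lambda_i$\\
$\fr{so}^*(4l+2)$, $\fr e_{6(-14)}$ & $\pm\lambda_i$
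\end{tabular}
\end{center}
Hence exactly in these cases every $\Gamma\supset G(\alpha)$ that generates a Zariski dense group generates $G$ as a semigroup.
\end{theorem}

The proof occupies the whole section. Roots of equal length are conjugate, so except in Section \ref{e614} we assume that $H=H_\alpha^\vee$ lies in $\cl\fr a^+$.

All the negative answers come from one construction. Let $\Theta=\{\gamma\in\Sigma:\gamma(H)=0\}$. Call $(x,y)\in\F_\Theta\times\F^*_\Theta$ a \emph{free pair} if
\[
hx\tv y,\qquad hb_\Theta\tv y,\qquad x\tv hb_\Theta^*\qquad\text{for all }h\in L .
\]

\begin{lemma}\label{free}
If there is a free pair, $L$ is not forcing. It is enough to have a free pair for a simple subgroup $G'\supset L$ generated by the root spaces of a closed subsystem of roots.
\end{lemma}

\begin{proof}
In the model inside $\wedge^d\g$ the largest eigenvalue of $H$ is simple, and $\rho(e^{tH})/\|\rho(e^{tH})\|$ tends to $\pm v_{b_\Theta}\otimes\varphi_{b^*_\Theta}$ as $t\to+\infty$. So the closure of $\{\rho(h)/\|\rho(h)\|:h\in L\}$ is obtained by adding operators $\pm v_{ub_\Theta}\otimes\varphi_{u'b_\Theta^*}$ with $u,u'\in K(\alpha)$. For a free pair, the function $T\mapsto\varphi_y(Tv_x)$ has no zero on this compact set. This is (\ref{ineq}).

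The two parabolic subgroups of $G'$ defined by $\pm H$ are $G'\cap P_\Theta$ and $G'\cap P_\Theta^-$. So the corresponding flag manifolds of $G'$ embed equivariantly in those of $G$, with the same origins. Transversal pairs, and hence free pairs, remain so in $G$.
\end{proof}

The next two lemmas are the obstruction of \cite{SS}, in the form we need.

\begin{lemma}\label{odd}
If $\g$ is split and $m=\omega_j(H)$ is odd, then $L$ is not confined in $\F_j$.
\end{lemma}

\begin{proof}
Use the real fundamental representation and view $L$ as an image of $\Sl(2,\R)$. Under (\ref{ineq}) the function $f(h)=\varphi_y(\rho(h)v_x)/\|\rho(h)\|$ has constant sign and is bounded away from $0$. But $-1\in\Sl(2,\R)$ acts by $(-1)^m$ on the top eigenspace of $H$. So $f(e^{tH})$ and $f(-e^{tH})$ have opposite limits as $t\to+\infty$.
\end{proof}

\begin{lemma}\label{typeA}
If the root system has type $A_l$, then $L$ is forcing.
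\end{lemma}

\begin{proof}
Suppose that $L$ is confined in $\F_j$. Then $C$ contains a point $nb_j$ with $n\in N^-$, and hence the point $n'b_j$, where $n'=\lim_{t\to+\infty} e^{tH}ne^{-tH}$. Only roots $\gamma$ orthogonal to $\alpha$ occur in $\log n'$. For these, $\gamma\pm\alpha$ are not roots, so $n'$ commutes with $L$ and $n'Lb_j\subset C$. The highest root $\alpha$ equals $w\alpha_j$ for some $w\in\W_j$, whence $Lb_j=w\ell_j$. Now (\ref{closure}) contradicts Lemma \ref{line}.
\end{proof}

\subsection{Classical algebras}

Let $V$ be the defining module of $\fr{so}(p,q)$, $\fr{su}(p,q)$, $\fr{sp}(p,q)$ or $\fr{so}^*(4l+2)$. It is a right vector space over $\K=\R,\C,\HH,\HH$ respectively. Its form $\langle\cdot,\cdot\rangle$ is Hermitian in the first three cases and skew-Hermitian in the last. Each $\F_j$ and its dual consist of isotropic subspaces of some dimension $k$, and $x\tv y$ means $V=x\oplus y^\perp$. Recall that a quaternionic skew-Hermitian form in dimension at least $2$ has nonzero isotropic vectors.

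In the following cases there is an orthogonal splitting $V=V_0\oplus V_1$ with $L$ acting trivially on $V_1$.
\begin{enumerate}
\item[(a)] $\fr{su}(p,q)$ or $\fr{sp}(p,q)$, with $\alpha=2\lambda_1$ or $\lambda_1$. Here $V_0$ has signature $(1,1)$ or $(1,q-p+1)$ respectively, and $L$ is $\mathrm{SU}(V_0)$ or $\mathrm{Sp}(V_0)$.
\item[(b)] $\fr{so}^*(4l+2)$, with $\alpha=\lambda_1$. Here $V_0=\HH^3$ and $L=\mathrm{SO}^*(6)$.
\item[(c)] $\fr{so}(p,q)$ or $\fr{sp}(p,q)$, with $\alpha=\lambda_1+\lambda_2$. Here $V_0=\K^2\oplus\K^2$ has signature $(2,2)$, and $L=\Sl(2,\K)$ acts by $h(\xi,\eta)=(h\xi,(h^*)^{-1}\eta)$.
\end{enumerate}
Let $n$ be the dimension of $V_0$ and $\nu$ its Witt index. The nonzero eigenvalues of $H$ on $V$ are $\pm\mu$ for some $\mu>0$, each with multiplicity $\nu$.

Define an $L$-invariant map $Q$ on $V_0$ by $Q(z)=\langle z,z\rangle$ in (a) and (b). In (c) put $Q(\xi,\eta)=2\eta^*\xi$, so that $\langle z,z\rangle=\operatorname{Re}Q(z)$. Then $Q$ maps onto $\R$, $\operatorname{Im}\HH$ or $\K$ respectively. It is homogeneous and is a submersion away from $0$, so it is an open map. Moreover $L$ is transitive on $Q^{-1}(c)$ for $c\neq0$. In (a) and (b) this follows from Witt's theorem. In (c) the group $\mathrm{Gl}(2,\K)$ is transitive, and its isotropy subgroup $\mathrm{Gl}(1,\K)$ allows us to correct the determinant. Consequently
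\begin{equation}\label{approx}
Q(z)=Q(z')\ \Longrightarrow\ (z,z')=\lim(z_m,h_mz_m)\ \text{ with } z_m\in V_0,\ h_m\in L .
\end{equation}
We extend $Q$ to $V$ through the projection onto $V_0$.

\begin{lemma}\label{aniso}
Suppose that $L$ is confined in a manifold $\F_j$ of isotropic $k$-subspaces. Then $k\geq\nu$, and there is a transversal pair $(x,y)$ such that $Q(z')-Q(z)$ has no nontrivial zero on the $n$-dimensional space
\[
R=\{(z,z')\in x\times y^\perp: z-z'\in V_0\}.
\]
\end{lemma}

\begin{proof}
If $k<\nu$, we are in case (c) with $k=1$. Having interior points, $C$ contains a line in the top eigenspace of $H$. This line is spanned by some $(e_1s,e_2t)$, where $s,t\in\K$ and $e_1,e_2$ is the standard basis of $\K^2$. So $C$ contains the lines through $(ue_1s,ue_2t)$ for all $u$ in $K(\alpha)=\mathrm{SO}(2)$ or $\mathrm{Sp}(2)$. The product of this vector with a generator of $y\in U^*$ has the form $\xi^*ue_1s+\eta^*ue_2t$. For $\K=\R$ it is odd in $u$, so it has a zero. For $\K=\HH$ each summand vanishes for some $u$, so their moduli agree for some $u$. Multiplying this $u$ on the right by a diagonal element of $\mathrm{Sp}(2)$ makes them cancel. In both cases (\ref{closure}) is violated. Thus $k\geq\nu$.

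Let $d=\dim_\R\K$. The Pl\"ucker embedding in $\wedge_\R^{dk}V$ gives a linear model, where $\varphi_y$ is the exterior product with a volume element of $y^\perp$. Take $x,y$ as in (\ref{ineq}). Since $V=x\oplus y^\perp$, the map $(z,z')\mapsto z-z'$ is an isomorphism $R\to V_0$.

Fix a real orthonormal basis $(z_i)$ of $V$, and let $\gamma_h=\bigwedge_i(z_i,hz_i)$ be the Pl\"ucker vector of the graph of $h$ in $V\times V$. Its exterior product with a volume element of $x\times y^\perp$ is a fixed nonzero multiple of $\varphi_y(\rho(h)v_x)$, as one sees by applying the unimodular map $(z,z')\mapsto(z,z'-hz)$. If $h\in K(\alpha)e^{tH}K(\alpha)$ with $t\geq0$, then for a constant $M$
\[
\|\gamma_h\|\leq Me^{d\nu\mu t}\leq M\|\rho(h)\| .
\]
The second inequality holds because $k\geq\nu$ gives $\rho(e^{tH})v_{b_j}=e^{d\nu\mu t}v_{b_j}$. So (\ref{ineq}) implies that every limit of graphs of elements of $L$ is complementary to $x\times y^\perp$.

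If $(z,z')\in R$, then $z$ and $z'$ have the same component in $V_1$. If also $Q(z)=Q(z')$, then by (\ref{approx}) the vector $(z,z')$ lies in a limit of graphs. Hence it is zero.
\end{proof}

\begin{proposition}\label{classical}
In case {\rm(b)}, $L$ is forcing. In case {\rm(a)}, and in case {\rm(c)} with $\K=\R$, it is forcing if $q<n+\nu$. In case {\rm(c)} with $\K=\HH$, it is forcing if $q\leq4$. For all other values of $q$ there is a free pair.
\end{proposition}

\begin{proof}
Suppose that $L$ is not forcing and take $R$ from Lemma \ref{aniso}. In case (b) we get an anisotropic skew-Hermitian form on $\HH^3$, which is impossible. In the other cases $x$ is isotropic, so on $R$
\[
\operatorname{Re}\big(Q(z')-Q(z)\big)=\langle z',z'\rangle-\langle z,z\rangle=\langle z',z'\rangle .
\]
This Hermitian form is pulled back from $y^\perp/y$, which has signature $(p-k,q-k)$. Its definite subspaces therefore have dimension at most $q-\nu$. If $Q$ is real valued, the form is anisotropic, hence definite, and $n\leq q-\nu$.

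Now take (c) with $\K=\HH$. Then $\operatorname{Im}(Q(z')-Q(z))$ is a skew-Hermitian form on $R\approx\HH^4$. Its set $I$ of nonzero isotropic vectors is connected, a fact familiar from quaternionic numerical ranges. Indeed, if the form is nondegenerate, $I$ is an orbit of $\mathrm{SO}^*(8)$. Otherwise segments in $I$ join any point to the connected set of nonzero vectors of the radical. Hence $\langle z',z'\rangle$, which has no zero on $I$, has a constant sign $\varepsilon$ there. Every quaternionic plane meets $I$, so $\varepsilon\langle z',z'\rangle$ is negative semi-definite on no plane. Its positive index is thus at least $3$, and $q\geq5$.

It remains to construct the free pairs. Here $\F_\Theta$ consists of isotropic $\nu$-subspaces, and those in $Lb_\Theta$ and $Lb_\Theta^*$ lie in $V_0$, which has signature $(\nu,n-\nu)$.

If $q\geq n+\nu$, there are mutually orthogonal vectors $c_1,\dots,c_\nu\in V_0$ of square $1$ and $f_1,\dots,f_{2\nu}\in V_1$ of square $-1$. Put $x=\spn\{c_i+f_i\}$ and $y=\spn\{c_i+f_{\nu+i}\}$. A positive definite $\nu$-subspace of $V_0$ has negative definite orthogonal complement in $V_0$. So it pairs nondegenerately with every positive semi-definite $\nu$-subspace of $V_0$. This shows that $(x,y)$ is free.

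In case (c) with $\K=\HH$ and $q\geq5$, take orthogonal $f_1,f_2,f_3\in V_1$ of square $-2$ and put
\[
x=\spn\{(e_1,e_1)+f_1,\ (e_2,e_2)+f_2\},\qquad y=\spn\{(e_1,e_1i),\ (e_2,e_2)+f_3\}.
\]
All the planes to be compared are maximal isotropic in $V_0\oplus\spn\{f_1,f_2,f_3\}$, of signature $(2,5)$. Two of them are therefore transversal when they intersect trivially. The vectors of $hx$ and of $hb_\Theta$ have no $f_3$-component and have real $Q$. No nonzero vector of $y$ has both properties. Finally $x\cap V_0=0$. So $(x,y)$ is free.
\end{proof}

The inequality $q<n+\nu$ reads $q\leq2$ for $2\lambda_1$, $p\leq2$ for $\lambda_1$, and $q\leq5$ for $\fr{so}(p,q)$, as in the table.

\subsection{Split exceptional algebras}\label{splitexc}

\begin{proposition}\label{exc}
$L$ is forcing for the roots of $\fr e_{6(6)}$ and $\fr g_{2(2)}$, and for the long roots of $\fr f_{4(4)}$.
\end{proposition}

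Take $G$ inside the simply connected complex group $G_\C$. In these four cases the dominant root $\alpha$ is a fundamental weight $\omega_j$. Let $E$ be the corresponding complex module, which is $\g_\C$ except for the short root of $G_2$, where it is $\C^7$. Let $X\subset\PP(E)$ be the closed orbit, that is, the complexification of $\F_j$.

The three-dimensional Schubert varieties $X_w\subset X$ are indexed by the elements $w=r_cr_br_a$ of length three that are shortest in $w\W_j$. By Chevalley's formula \cite{BGG}, in the cases below the degree of $X_w$ is the product of $\langle\omega_j,\alpha_a^\vee\rangle$, $\langle r_a\omega_j,\alpha_b^\vee\rangle$ and $\langle r_br_a\omega_j,\alpha_c^\vee\rangle$.
\[
\begin{array}{l|c|c|c|c}
 &\alpha&(\omega_i(H))_i&w&\deg X_w\\ \hline
E_6&\omega_2&(1,2,2,3,2,1)&r_3r_4r_2,\ r_5r_4r_2&1,\ 1\\
F_4,\text{ long}&\omega_1&(2,3,2,1)&r_3r_2r_1&2\\
G_2,\text{ long}&\omega_2&(1,2)&r_2r_1r_2&6\\
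G_2,\text{ short}&\omega_1&(2,3)&r_1r_2r_1&2
\end{array}
\]

\begin{lemma}\label{six}
For $x$ in a nonempty Zariski open set $X^\circ\subset X$, the isotropy group of $x$ in $L_\C=\Sl(2,\C)$ is trivial, and the closure $Z_x$ of $L_\C x$ has homology class $\sum n_w[X_w]$ with every $n_w$ odd.
\end{lemma}

\begin{proof}
The largest eigenvalue of $H$ on $E$ is $2$, and it is simple. So $E=S^2\C^2\oplus(\C^2\otimes E_1)\oplus E_0$, with $L_\C$ acting trivially on $E_1$ and $E_0$. Let $X^\circ$ be the set of $x=[v_2+v_1+v_0]\in X$ such that $v_2$ has nonzero discriminant and $v_1$ has rank two.

This set is not empty. If $\alpha$ is long, $\g(\alpha)$ is the upper left block of a copy of $\fr{sl}(3)$ generated by long root vectors. The rank one nilpotent matrix $E_{11}-E_{33}+E_{13}-E_{31}$ then gives a point of $X^\circ$. If $\alpha$ is short, $E=S^2\C^2\oplus(\C^2\otimes\C^2)$ and $X$ is the quadric $\operatorname{disc}v_2=c\det v_1$, for some $c\neq0$.

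For $x\in X^\circ$ we can scale so that $v_2=\xi_0\eta_0$ with $\det(\xi_0,\eta_0)=1$. Then $v_1=\xi_0\otimes e+\eta_0\otimes e'$ with $e,e'$ independent. If $h\in L_\C$ multiplies $v_2+v_1+v_0$ by $\lambda$, the component $v_1$ gives $h=\lambda\cdot\mathrm{id}$, and then $v_2$ gives $\lambda^2=\lambda$. So the isotropy group is trivial. Consider the smooth threefold
\[
Y=\{([\xi:s],[\eta:t])\in\PP^2\times\PP^2:\det(\xi,\eta)=st\}
\]
and the map
\[
\Phi([\xi:s],[\eta:t])=[\,\xi\eta+t\,\xi\otimes e+s\,\eta\otimes e'+st\,v_0\,].
\]
It is defined on all of $Y$. For instance, if $\xi=0$, then $s\ne0$, $t=0$ and $\eta\neq0$. On the open set $\{st\neq0\}\approx\Sl(2,\C)$ it is the orbit map. So $\Phi$ is birational onto $Z_x$. As $\Phi$ and $Y$ both have bidegree $(1,1)$, we get $\deg Z_x=\binom42=6$.

The table now gives $n_w=3,1,3$ in the last three cases. For $E_6$ the two coefficients add up to $6$. They do not depend on $x$, since $X^\circ$ is connected and locally $\Phi$ varies continuously with $x$. The diagram automorphism preserves $X$, $L_\C$ and $X^\circ$, and exchanges the two varieties $X_w$. So both coefficients equal $3$.
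\end{proof}

\begin{proof}[Proof of Proposition \ref{exc}]
Take $w$ from the table and $g\in G$ with $x=gb_j\in X^\circ$. By Kleiman's transversality theorem \cite{Kl}, for $a$ in a nonempty Zariski open subset of $G_\C$, the variety $Z_x$ meets the closure of $aN^-_\C wb_j$ in exactly $n_w$ points, all lying in $L_\C x\cap aN_\C^-wb_j$. Take such an $a$ in $G$. Then
\[
\{h\in\Sl(2,\C):a^{-1}hgb_j\in N_\C^-wb_j\}
\]
has odd cardinality and is stable under complex conjugation. So it contains some $h\in\Sl(2,\R)=L$. We have $a^{-1}hg\in N^-w'P$ with $w'\in w\W_j$, and $w'$ has a reduced expression that starts with that of $w$. Hence, if $r_i$ occurs in $w$, then $w'\notin\W_i$, and by (\ref{bruhat}) $hgb_i$ is not transversal to $ab_i^*$.

These pairs $(g,a)$ are dense in $G\times G$, so $L$ is not confined in $\F_i$. The indices not yet covered are $i=1,6$ for $E_6$ and $i=4$ for $F_4$. For them $\omega_i(H)=1$, and Lemma \ref{odd} applies.
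\end{proof}

\noindent\textbf{Remark:} In the arXiv version of \cite{SS}, where $\alpha_2$ denotes the short simple root of $G_2$, the dominant short root is given as $\alpha_1+3\alpha_2$. It is $\alpha_1+2\alpha_2$. One of the numbers $\omega_i(H)$ is therefore even, and the fundamental group does not decide this case. Proposition \ref{exc} shows that the statement made there is nevertheless true.

\subsection{The algebra $\fr e_{6(-14)}$}\label{e614}

The root system is $BC_2$. The roots $\lambda_1\pm\lambda_2$, $\lambda_i$, $2\lambda_i$ have multiplicities $6$, $8$, $1$, and the simple roots are $\alpha_1=\lambda_1-\lambda_2$ and $\alpha_2=\lambda_2$.

\begin{proposition}\label{herm}
$L=G(\lambda_2)$ is forcing.
\end{proposition}

\begin{proof}
Put $\beta=2\lambda_1$. The algebra $\g(\lambda_2)\approx\fr{su}(1,5)$ commutes with $\g(\beta)\approx\fr{sl}(2,\R)$. Both $\F_1$ and $\F_1^*$ are the orbit of the line $\g_\beta$ in $\PP(\g)$, and two points are transversal when they are not orthogonal for the Killing form. The Bruhat cells of $\F_1$ have dimensions $0$, $6$, $15$ and $21$. We show that $Lg\ell_1$ is dense in $\F_1$ for almost every $g\in G$.

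We first describe the generic $L$-orbits. The open cell is $\exp(\fr v\oplus\g_{-\beta})b_1$, where $\fr v$ is the $(-1)$-eigenspace of $H_\beta^\vee$. It is a real form of the $\fr{su}(1,5)$-module $\wedge^3\C^6$. By Schur's lemma, its conjugation sends $\wedge^3A$ to $\wedge^3A^\perp$ for each $3$-plane $A\subset\C^6$. Outside a hypersurface, a trivector is in a unique way the sum of two decomposable ones with complementary $3$-planes (see \cite{Hi}). Since $A=A^\perp$ is impossible in signature $(1,5)$, conjugation exchanges the two summands of a generic element of $\fr v$. Such an element is thus $z+\bar z$, with $0\ne z\in\wedge^3A$ and $A$ definite. The group $\R^+\times\mathrm{SU}(1,5)$ is transitive on these $z$. Hence, with $B=\exp(\R H^\vee_\beta\oplus\g_{-\beta})$, the group $LB$ has an open orbit $O\subset\F_1$ of full measure.

Let $\pi:\g\to\g(\beta)$ be the orthogonal projection, which is $L$-invariant and $G(\beta)$-equivariant. In $\PP(\g(\beta))$ the elliptic lines form a disc $D$, on which $B$ acts simply transitively. Its boundary is the circle $G(\beta)b_1$ of nilpotent lines. As $15+1<21$, almost every $x\in\F_1$ is transversal to all points of $\partial D$, which means that $\pi(x)\in D$. So $\pi$ induces an open map $O\to D$ whose fibers are the $L$-orbits.

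Now we look at $\ell_1$. It is the projectivized light cone of
\[
J=\g_{2\lambda_1}\oplus\g_{\lambda_1+\lambda_2}\oplus\g_{2\lambda_2},
\]
the standard module of $\g(\alpha_1)\approx\fr{so}(1,7)$. The points of $\F_1$ annihilated by $\pi$ are orthogonal to $\g_\beta$, so they lie in the $P$-orbits of dimension at most $15$. They are also orthogonal to $\g_{-\beta}$. This does not hold identically on the $15$-dimensional cell, whose closure contains $b_1$. So these points form a set of dimension at most $14$. Since $14+6<21$, for almost every $g$ the sphere $g\ell_1$ avoids this set. Also, for almost every $g$, the set $O\cap g\ell_1$ is dense in $g\ell_1$.

Fix $g$ with both properties. Then $\pi(g\ell_1)\subset\cl D$. For each $a\in\partial D$, Lemma \ref{line} gives $x\in g\ell_1$ orthogonal to $a$, and this forces $\pi(x)=a$. So $\pi$ maps one half of the light cone of $gJ$ into one closed half of the elliptic cone, and covers its boundary. An interior vector of that half is a sum of two independent boundary vectors, so it equals $\pi(z)$ for a timelike $z\in gJ$. The space $gJ\cap\ker\pi$ has dimension at least $5$ and contains no null line, so it is spacelike. Hence $z+(gJ\cap\ker\pi)$ contains a null vector. This proves that $D\subset\pi(g\ell_1)$. Therefore $\pi(O\cap g\ell_1)$ is dense in $D$, and $Lg\ell_1$ is dense in $\F_1$.

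Since $\ell_1=P_2b_1$, for a dense set of pairs $(g,g')$ there is $h\in L$ with $g^{-1}hg'\in P_2P_1$. Thus $g^{-1}hg'\in PwP$ with $w\in\{1,r_1,r_2,r_1r_2\}$. If $w_0$ is the longest element, then $w_0g^{-1}hg'\in N^-w_0wP$. As $w_0w$ has length at least two, it lies in neither $\W_1$ nor $\W_2$. By (\ref{bruhat}), $L$ is confined in neither $\F_1$ nor $\F_2$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

We first check that the cases in the table are forcing. The complex case is \cite{SS0}, and also follows from Theorem \ref{complex}. The second row is Lemma \ref{typeA}. For the long root of $\fr{sp}(l,\R)$ all the numbers $\omega_j(H)$ equal $1$, and Lemma \ref{odd} applies.

In $\fr f_{4(-20)}$ we have $G(\lambda_1)=G$. The algebra $\g(2\lambda_1)\approx\fr{so}(1,8)$ contains $\fr a$, $\g_{-2\lambda_1}$ and the centralizer $\fr{so}(7)$ of $\fr a$ in $\fr k$. Since $\mathrm{Spin}(7)$ is transitive on the spheres of $\g_{-\lambda_1}\approx\R^8$, the group $G(2\lambda_1)$ has an open dense orbit in the only flag manifold. If it were confined, $C$ would be the whole manifold, contrary to (\ref{closure}). The other entries are covered by Propositions \ref{classical}, \ref{exc} and \ref{herm}.

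Next we go through the pairs outside the table, using Lemma \ref{free} and the fact that a real simple Lie algebra is determined by its roots and multiplicities.

\begin{enumerate}
\item The remaining instances of (a) and (c) have free pairs by Proposition \ref{classical}. In particular this holds for the root $\lambda_1+\lambda_2$ of $\fr{so}(p,q)$ with $q\geq6$.

\item For the short root of $\fr{so}(p,q)$, $2\leq p<q$, we have $L=\mathrm{SO}_0(V_0)$ with $V_0$ of signature $(1,q-p+1)$. Take $c\in V_0$ of square $1$ and $f\in V_0^\perp$ of square $-1$. The lines through $c+f$ and $c-f$ form a free pair. Indeed $\langle hc+f,c-f\rangle=\langle hc,c\rangle+1\geq2$, and $c$ is orthogonal to no null line of $V_0$.

\item The algebras $\fr{sp}(l,\R)$, $\fr{su}(p,q)$, $\fr{so}^*(2n)$, $\fr e_{6(-14)}$, $\fr e_{7(-25)}$ of rank at least two have a closed subsystem of type $B_2$, generated by $\lambda_1-\lambda_2$ and $2\lambda_2$. Its long roots have multiplicity $1$, and its short roots have multiplicity $m=1,2,4,6,8$ respectively. The algebras $\fr f_{4(4)}$, $\fr e_{6(2)}$, $\fr e_{7(-5)}$, $\fr e_{8(-24)}$ have such a subsystem with $m=1,2,4,8$. In each case it generates $\fr{so}(2,2+m)$. By item 2 its short roots are never forcing, and by item 1 its long roots are not forcing when $m\geq4$.

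\item A subsystem $B_4$ in $\fr e_{6(2)}$ generates $\fr{so}(4,6)$. A subsystem $D_6$ in $\fr e_{7(7)}$ or $\fr e_{8(8)}$ generates $\fr{so}(6,6)$. By item 1, the long roots of these three algebras are not forcing.
\end{enumerate}

Since $\fr{so}^*(6)\approx\fr{su}(1,3)$, this exhausts the roots of the real simple Lie algebras. \qed

\section{Representations of $\fr{sl}(2,\R)$}

By \cite{SS}, every irreducible representation of $\fr{sl}(2,\C)$ on $\C^n$, $n\geq2$, gives a forcing subgroup of $\Sl(n,\C)$. Over the reals the situation is the opposite.

\begin{theorem}\label{reps}
Let $L\subset\Sl(n,\R)$ be the image of a nontrivial representation of $\Sl(2,\R)$. Then $L$ is forcing if and only if the representation is the sum of the standard one on $\R^2$ and a trivial one.
\end{theorem}

\begin{proof}
In that case $L$ is conjugate to $G(\alpha)$, so it is forcing. Otherwise we use a vector fixed by $\mathrm{SO}(2)$, as in Vinberg's construction of invariant cones \cite{V}. Suppose that $x$ is an $\mathrm{SO}(2)$-invariant $k$-plane, $0<k<n$, whose Pl\"ucker vector $v$ has a nonzero component $v^+$ in the top eigenspace of $H=\mathrm{diag}(1,-1)$ on $\wedge^k\R^n$. Then $v$ is fixed by $\mathrm{SO}(2)$. For $h\in\mathrm{SO}(2)e^{tH}\mathrm{SO}(2)$ with $t\geq0$ we get
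\[
\langle v,\rho(h)v\rangle=\langle v,\rho(e^{tH})v\rangle\geq\|v^+\|^2\|\rho(h)\| .
\]
This is (\ref{ineq}) with $y=x^\perp$, so $L$ is not forcing.

To find $x$, decompose $\R^n$ into modules $V_i$ of forms of degree $i$ in $X,Y$, and let $m$ be the largest degree.
\begin{enumerate}
\item If $m$ is even, take $x=\R(X^2+Y^2)^{m/2}$.
\item If $m$ is odd and $V_m$ occurs at least twice, identify two copies with $V_m\otimes\C$ and take the real plane $x=\C(X+iY)^m$.
\item If $m\geq3$ is odd and $V_m$ occurs once, let $x$ be spanned by the real and imaginary parts of $(X+iY)^m$, together with $(X^2+Y^2)^{(m-1)/2}$ in each copy of $V_{m-1}$.
\end{enumerate}
In each case $x$ projects isomorphically onto a span of eigenvectors for the $k$ largest eigenvalues of $H$. These are $X^m$ in the first case, $X^m$ and $iX^m$ in the second, and $X^m$, $X^{m-1}Y$ and the copies of $X^{m-1}$ in the third. So $v^+\neq0$. The only case left is that $m=1$ and $V_1$ occurs once.
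\end{proof}

\section{Complex subgroups}

\begin{theorem}\label{complex}
Let $G$ be complex semi-simple. A connected complex Lie subgroup $L$ is forcing if and only if its Lie algebra $\fr l$ lies in no proper ideal of $\g$. In particular, if $G$ is simple, $\exp(\C X)$ is forcing for every $X\neq0$.
\end{theorem}

\begin{proof}
The condition is necessary by Proposition \ref{gen}. Assume it, take $G$ simply connected, and suppose that $L$ is confined in $\F_j$. Let $\rho$ be the holomorphic fundamental representation. For $X\in\fr l$, inequality (\ref{ineq}) says that
\[
z\longmapsto\frac{e^{z\rho(X)}}{\varphi_y(e^{z\rho(X)}v_x)}
\]
is a bounded entire function. By Liouville's theorem it is constant. So $\rho(X)$ is a scalar, and it vanishes because its trace is zero. Hence $\fr l$ lies in the proper ideal $\ker\rho$, a contradiction.
\end{proof}

A regular element lies in no proper ideal. So Theorem \ref{complex} contains the results of \cite[Sections 5 and 6]{SS}.

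\end{document}
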